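\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times,float}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{itheorem}[theorem]{(Informal) Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pE}{\widetilde{\mathbb{E}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\tA}{\tilde{A}}
\newcommand{\hP}{\widehat{\Pi}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
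\DeclareMathOperator{\diag}{diag}

\title{Optimal Clustering and Low Rank Approximation\\ When Every Point Is Adversarially Perturbed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Suppose an adversary moves every point of a data set by an amount that is small in a norm such as $\ell_\infty$, but possibly huge in the Euclidean norm. Awasthi, Chatziafratis, Chen and Vijayaraghavan gave algorithms for clustering and for spectral norm low rank approximation in this model that either succeed or report that the data is poisoned. They asked whether a polynomial time algorithm can always succeed. We answer both questions, with optimal guarantees.

\medskip
\noindent\textbullet~\emph{Clustering needs no sparsity assumption, and it has a sharp threshold for every perturbation norm.} Let the perturbations lie in an arbitrary symmetric convex set $K$, and let an $\eps$ fraction of the points also be replaced by outliers. Consider $k$ balanced clusters with covariance at most $\sigma^2I$, such that every difference of two means is at distance at least $\Delta$ from $4K$. We misclassify only an $O(\eps+k\sigma^2/\Delta^2)$ fraction of the points, in polynomial time. The constant $4$ and the error rate are both optimal. The result extends to unbalanced clusters and to higher moments.

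\medskip
\noindent\textbullet~\emph{Low rank approximation.} Suppose an $n\times m$ matrix $A$ has spectral norm error $\tau$ on a rank-$r$ projection with $q\to2$ norm at most $\kappa$. From any columnwise $\delta$-perturbation of $A$ in $\ell_q$ norm, we find a rank-$r$ projection with $q\to 2$ norm $O(\kappa)$ and error $O\big(\tau+(\kappa\delta\sqrt m\,\norm{A})^{1/2}\big)$. This is optimal up to a constant. It improves even on the earlier bound for algorithms with unlimited running time.

\section{Introduction}

Quantization, measurement error and data poisoning can all leave a data set in which no point is exact. Each point has moved by at most $\delta$ in a norm suited to the application, most often $\ell_\infty$. In $\R^n$ such a move can have Euclidean length $\delta\sqrt n$ and swamp the signal. Standard spectral methods then fail. Methods designed for a small fraction of outliers do not apply either.

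Awasthi, Chatziafratis, Chen and Vijayaraghavan~\cite{ACCV} studied PCA and clustering on worst-case data in this model. The clean points are the columns of $A\in\R^{n\times m}$. The algorithm sees a \emph{$\delta$-corrupted instance} $\tA$, meaning that $\norm{\tA_j-A_j}_q\le\delta$ for all $j$, where $q\in[2,\infty]$. An orthogonal projection $\Pi$ is \emph{$(\kappa,q)$-robust} if $\norm{\Pi}_{q\to2}\le\kappa$. It shrinks each perturbation to Euclidean length at most $\kappa\delta$. When $A$ lies close to the range of a robust projection, their algorithm finds from $\tA$ a robust projection with small Frobenius norm error on $A$.

\paragraph{Two open problems.}
For spectral norm error, and for clustering, the efficient algorithms of~\cite{ACCV} are allowed to stop and declare the data poisoned. They may do so as soon as $\norm{\tA-A}$ exceeds the noise level of the clean data. This can happen already when $\delta\sqrt n$ is comparable to the noise in one direction, so these algorithms need not answer in the regime that motivates the model. Whether this option can be removed in polynomial time was left open for both tasks~\cite[Section 2.3.2 and Appendix D.1]{ACCV}.

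Behind these problems is a more basic one. \emph{How much does a perturbation of every point really cost?} The clustering theorem of~\cite{ACCV} assumes that the means span a robust subspace. Its separation requirement multiplies the perturbation by the number of clusters, and it grows with the length of the means. We show that none of this is necessary. For every perturbation norm the cost is additive, it does not depend on the number of clusters, and we determine it exactly.

\section{Our Results}

\subsection{Clustering under Arbitrary Convex Perturbations}

Let $K\subset\R^n$ be a compact convex set with $K=-K$, given by a separation oracle. The adversary adds to each point a vector from $K$. It then replaces an $\eps$ fraction of the points by arbitrary vectors. Below, $\dist$ is Euclidean distance.

\begin{itheorem}\label{ithm:cluster}
Suppose the clean data consists of $k$ clusters, each with at least $wm$ points and covariance at most $\sigma^2I$, whose means satisfy
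\[
\dist(\mu_a-\mu_b,\,4K)\ \ge\ \Delta\ \ge\ 6\sigma/\sqrt w\qquad\text{for all }a\ne b .
\]
A deterministic polynomial time algorithm misclassifies only an $O(\eps+k\sigma^2/\Delta^2)$ fraction of the points.

If the $t$-th moments of the clusters are certifiably bounded by $\sigma^t$, then $\Delta\ge6\sigma w^{-1/t}$ suffices. The error is then $O(\eps+k(4\sigma/\Delta)^t)$ and the running time is $(mn)^{O(t)}$.
\end{itheorem}

Theorem~\ref{thm:cluster} is the formal statement. Proposition~\ref{prop:clusterlb} shows that the guarantee cannot be improved, regardless of running time. For every $K\neq\{0\}$, clustering becomes impossible if $4K$ is replaced by $cK$ with $c<4$. The error rate is also unavoidable, up to a factor $O(4^t)$.

To interpret the theorem, let $K$ be the $\ell_q$ ball of radius $\delta$, and let $q^*$ be the dual exponent. Suppose each difference $x=\mu_a-\mu_b$ is analytically sparse, that is, $\norm{x}_{q^*}\le\kappa\norm{x}_2$. This is weaker than robustness of the span of the means. Testing against the direction of $x$ gives $\dist(x,4K)\ge\norm{x}_2-4\kappa\delta$. So $k$ balanced clusters can be recovered at separation
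\[
\norm{\mu_a-\mu_b}_2\ \ge\ 4\kappa\delta+O(\sigma\sqrt k).
\]
The second term is needed even without perturbations. For subgaussian clusters it drops to $O(\sigma\sqrt{\log k})$, with quasi-polynomial time and sample size (Corollary~\ref{cor:subg}). By contrast, treating an $\ell_\infty$ perturbation as additional covariance would require separation of order $(\sigma+\delta\sqrt n)\sqrt k$.

\subsection{Robust Low-Rank Projections in Spectral Norm}

\begin{itheorem}\label{ithm:pca}
Suppose some $(\kappa,q)$-robust projection $\Pi^*$ of rank at most $r$ has $\norm{A-\Pi^*A}\le\tau$, and put $\gamma=\kappa\delta\sqrt m$. Given any $\delta$-corrupted instance of $A$, a polynomial time algorithm finds a $(\sqrt\pi\,\kappa,q)$-robust projection $\hP$ of rank at most $r$ such that
\[
\norm{(A-\hP A)v}_2\ \le\ 6\tau+13\sqrt{\gamma\,\norm{Av}_2}\qquad\text{for every unit vector }v\in\R^m .
\]
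In particular, $\norm{A-\hP A}=O\big(\tau+\sqrt{\gamma\norm{A}}\big)$.
\end{itheorem}

See Theorem~\ref{thm:pca}. The term $\sqrt{\gamma\norm A}$ is necessary (Proposition~\ref{prop:pcalb}). For general $r$ and $\tau+\gamma\le\norm A$, the bound of~\cite[Appendix C.2]{ACCV} is $O\big((\tau+\gamma)^{1/3}\norm{A}^{2/3}\big)$ after optimizing its free parameter. That bound is proved for an algorithm that may abort and for an inefficient one.

Our bound holds separately in each direction $v$, so weak components of $A$ do not pay for strong ones. This matters in the clustering model of~\cite{ACCV}, where the noise is bounded only in aggregate. There $\norm{A-C}\le\sigma_0\sqrt m$, where the $j$th column of $C$ is the mean of the cluster of $A_j$, and the means span a $(\kappa,q)$-robust subspace. For balanced clusters, \cite{ACCV} misclassify an $O(1/k)$ fraction of the points, or abort. They require every point to satisfy a margin of order
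\[
k\,(\sigma_0+\kappa\delta)\,\big(1+\max_a\norm{\mu_a}_2/\sigma_0\big)^{2/3}.
\]
Corollary~\ref{cor:global} never aborts and needs no margin for individual points. It applies at mean separation $\Delta\gtrsim\sqrt k(\sigma_0+\kappa\delta)$ and has error $O((k\sigma_0^2+\kappa^2\delta^2)/\Delta^2)$. This error is $O(1/k)$ under the earlier hypothesis.

\subsection{Proof Sketches and Technical Overview}

\paragraph{Clustering.}
One would like to search for a cluster, its center, and a correction in $K$ for each of its points. These unknowns multiply one another, so the problem is not convex. We eliminate both the center and the corrections.

Each point $j$ keeps its own description of its cluster. This consists of weights $M_{jl}$ on the points $l$, and vectors $d_{jl}$ that stand for the displacement of the clean point $A_l$ from the center. Each description must have bounded moments. Two descriptions are linked by one observation: if $j$ and $l$ have the same center, then that center cancels, and
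\[
d_{jl}-d_{lj}=A_l-A_j\ \in\ \tA_l-\tA_j+2K .
\]
All of these constraints are convex in the variables $M_{jl}$ and $M_{jl}d_{jl}$.

The set $K$ never enters a moment bound. For this reason its contribution is not multiplied by $\sqrt k$, and we never need to certify an operator norm associated with $K$. A separating direction for each pair of clusters is used only in the analysis, where it shows that $M$ puts little weight between clusters. A second convex program then decides whether two rows of $M$ describe the same cluster.

\paragraph{Low rank approximation.}
The relaxation of~\cite{ACCV} looks for a robust fractional projection $X$ that has small residual on the observed matrix. After poisoning, no such $X$ need exist. The repair proposed there is to minimize $\norm{B-\Pi B}$ jointly over robust $\Pi$ and over all $B$ within $\delta$ of $\tA$. That problem admits no finite multiplicative approximation unless $\mathrm{P}=\mathrm{NP}$. Indeed, for $q=\infty$, $r=1$ and $\kappa=\sqrt n$, its value is zero exactly when $\tA$ is entrywise within $\delta$ of a rank one matrix, and deciding this is NP-complete~\cite{GS}.

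We let $X$ act on the observed matrix, and ask only that the residual $(I-X)\tA$ be close to a legal perturbation. This is a convex condition. It implies that, for a signal vector $\ell$ in the range of $\Pi^*$, the missed part $\ell-X\ell$ is essentially a perturbation. But $\ell$ and $X\ell$ both have small inner product with every perturbation, because $\Pi^*$ and $X$ are robust. So the missed part has small inner product with itself.

\subsection{Related Work on Perturbations and Clustering}

\emph{Perturbations of every point.} Awasthi, Chen and Vijayaraghavan~\cite{ACV} estimate principal subspaces of Gaussian data in Frobenius norm under $\ell_q$ perturbations, with nearly matching lower bounds. D'Orsi, Kothari, Novikov and Steurer~\cite{DKNS} treat the sparse spiked covariance model with one spike. These results are distributional, whereas Theorem~\ref{ithm:pca} holds for every matrix. Combined local and global corruptions have been studied for distribution learning and mean estimation~\cite{NGS,PP}, with Wasserstein-type Euclidean budgets for the local part.

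\smallskip
\noindent\emph{Clustering without perturbations.} The aggregate noise model comes from~\cite{KK,AS}. For balanced clusters of bounded covariance, the optimal separation $\sigma\sqrt k$ was attained in~\cite{DKKLT}. The algorithm of~\cite{DKLP} also adapts to unknown, unequal variances, which ours does not. Separation $k^{O(1/t)}$ from certifiable moments is due to~\cite{HL,KSS}, and all subgaussian distributions have such certificates~\cite{DHPT}. Outliers that outnumber a cluster are studied in~\cite{Dmi}. For $K=\{0\}$ our separation is of the same order as in these works. To our knowledge, no earlier algorithm achieves it with an additive cost for perturbations.

\smallskip
\noindent\emph{Ideas we borrow.} Co-membership matrices are standard in clustering relaxations~\cite{PW}, and a separate parameter for each point appears in~\cite{CSV}. Our last rounding step is the folklore $3$-approximation for cluster vertex deletion. The convex set of robust fractional projections, and rounding by large eigenvalues, are from~\cite{ACCV}. Constraining a residual to look like noise is in the spirit of the Dantzig selector~\cite{CT}.

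\smallskip
\noindent\emph{What remains open.} Our algorithms use the ellipsoid method and are not fast. Theorem~\ref{ithm:pca} is for $\ell_q$ balls, not for general $K$. We make no progress on the approximability of the maximization version of sparse PCA~\cite{CPR}.

\begin{thebibliography}{99}\small
\bibitem{ACCV} P.~Awasthi, V.~Chatziafratis, X.~Chen, A.~Vijayaraghavan. Adversarially robust low dimensional representations. COLT 2021. arXiv:1911.13268.
\bibitem{ACV} P.~Awasthi, X.~Chen, A.~Vijayaraghavan. Estimating principal components under adversarial perturbations. COLT 2020. arXiv:2006.00602.
\bibitem{AS} P.~Awasthi, O.~Sheffet. Improved spectral-norm bounds for clustering. APPROX 2012.
\bibitem{CT} E.~Cand\`es, T.~Tao. The Dantzig selector: statistical estimation when $p$ is much larger than $n$. Ann.\ Statist., 2007.
\bibitem{CPR} S.~O.~Chan, D.~Papailiopoulos, A.~Rubinstein. On the approximability of sparse PCA. COLT 2016. arXiv:1507.05950.
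\bibitem{CSV} M.~Charikar, J.~Steinhardt, G.~Valiant. Learning from untrusted data. STOC 2017. arXiv:1611.02315.
\bibitem{DHPT} I.~Diakonikolas, S.~B.~Hopkins, A.~Pensia, S.~Tiegel. SoS certifiability of subgaussian distributions and its algorithmic applications. STOC 2025. arXiv:2410.21194.
\bibitem{DKKLT} I.~Diakonikolas, D.~M.~Kane, D.~Kongsgaard, J.~Li, K.~Tian. Clustering mixture models in almost-linear time via list-decodable mean estimation. STOC 2022.
\bibitem{DKLP} I.~Diakonikolas, D.~M.~Kane, J.~C.~H.~Lee, T.~Pittas. Clustering mixtures of bounded covariance distributions under optimal separation. SODA 2025. arXiv:2312.11769.
\bibitem{Dmi} D.~Dmitriev, R.-D.~Buhai, S.~Tiegel, A.~Wolters, G.~Novikov, A.~Sanyal, D.~Steurer, F.~Yang. Robust mixture learning when outliers overwhelm small groups. arXiv:2407.15792.
\bibitem{DKNS} T.~d'Orsi, P.~K.~Kothari, G.~Novikov, D.~Steurer. Sparse PCA: algorithms, adversarial perturbations and certificates. FOCS 2020.
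\bibitem{GS} N.~Gillis, Y.~Shitov. Low-rank matrix approximation in the infinity norm. Linear Algebra Appl., 2019.
\bibitem{GLS} M.~Gr\"otschel, L.~Lov\'asz, A.~Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.
\bibitem{HL} S.~B.~Hopkins, J.~Li. Mixture models, robustness, and sum of squares proofs. STOC 2018. arXiv:1711.07454.
\bibitem{KSS} P.~K.~Kothari, J.~Steinhardt, D.~Steurer. Robust moment estimation and improved clustering via sum of squares. STOC 2018.
\bibitem{KK} A.~Kumar, R.~Kannan. Clustering with spectral norm and the $k$-means algorithm. FOCS 2010.
\bibitem{Nes} Y.~Nesterov. Semidefinite relaxation and nonconvex quadratic optimization. Optim.\ Methods Softw., 1998.
\bibitem{NGS} S.~Nietert, Z.~Goldfeld, S.~Shafiee. Robust distribution learning with local and global adversarial corruptions. COLT 2024.
\bibitem{PW} J.~Peng, Y.~Wei. Approximating $k$-means-type clustering via semidefinite programming. SIAM J.\ Optim., 2007.
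\bibitem{PP} T.~Pittas, A.~Pensia. Optimal robust estimation under local and global corruptions: stronger adversary and smaller error. Preprint, 2024.
\end{thebibliography}

\appendix

\section{Notation and Preliminaries}

\paragraph{Norms.}
Unless marked otherwise, $\norm{\cdot}$ is the Euclidean norm of a vector or the spectral norm of a matrix. We write $\norm{M}_{q\to2}=\max_{\norm z_q\le1}\norm{Mz}_2$. All projections are orthogonal.

\paragraph{Convex programs.}
Each program below optimizes over a compact convex set that has an efficient separation oracle. The ellipsoid method solves it to exponentially small accuracy~\cite{GLS}. As usual, we analyze exact solutions and suppress the resulting exponentially small errors. Running times include oracle calls to $K$ and a polynomial factor in the bit length of the input.

\paragraph{Robust fractional projections.}
Let $\cX$ be the convex set of symmetric matrices $X$ such that $0\preceq X\preceq I$ and $X\preceq\diag(d)$ for some $d\ge0$ with $\norm{d}_{q/(q-2)}\le\frac\pi2\kappa^2$. The exponent is read as $1$ for $q=\infty$ and as $\infty$ for $q=2$.

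\begin{fact}[{\cite{Nes}; \cite[Appendix B.1]{ACCV}}]\label{fact:X}
Every $(\kappa,q)$-robust projection belongs to $\cX$. Every $X\in\cX$ satisfies $z^\top Xz\le\frac\pi2\kappa^2\norm z_q^2$ for all $z$.
\end{fact}

The second statement is H\"older's inequality. For the first, Nesterov's theorem gives
\[
\max\{\ip{\Pi,Y}:Y\succeq0,\ \norm{\diag(Y)}_{q/2}\le1\}\le\tfrac\pi2\norm\Pi_{q\to2}^2 ,
\]
and by duality the left side equals $\min\{\norm d_{q/(q-2)}:d\ge0,\ \diag(d)\succeq\Pi\}$.

\paragraph{Certifiable moments.}
Let $t\ge2$ be even. A \emph{pseudo-expectation} is a linear functional $\pE$ on forms of degree $t$ in $v\in\R^n$, such that $\pE\norm v^t=1$ and $\pE f^2\ge0$ for every form $f$ of degree $t/2$. Let $\cN_t$ be the family of all functions
\[
p(x)=\big(\pE\ip{v,x}^t\big)^{1/t}.
\]

\begin{fact}\label{fact:N}
Every $p\in\cN_t$ is a seminorm. The family contains $x\mapsto|\ip{v_0,x}|$ for every unit vector $v_0$. Maximizing $\sum_ic_i\,p(x_i)^t$ over $p\in\cN_t$ is a semidefinite program of size $n^{O(t)}$.
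\end{fact}

\begin{proof}
The function $p^t$ is nonnegative, even and homogeneous of degree $t$. Its second derivative at $x$ in direction $h$ is $t(t-1)\pE[(\ip{v,x}^{t/2-1}\ip{v,h})^2]\ge0$, so it is convex. Hence $p$ is the gauge of the symmetric convex set $\{p^t\le1\}$, and so is a seminorm. Evaluation at $v_0$ is a pseudo-expectation. Finally, the objective is linear in $\pE$, and $\pE$ ranges over a spectrahedron.
\end{proof}

\begin{definition}
A cluster $C\subseteq[m]$ is \emph{$(t,\sigma)$-bounded about $\mu$} if
\[
\frac1{|C|}\sum_{j\in C}p(A_j-\mu)^t\le\sigma^t\qquad\text{for all }p\in\cN_t .
\]
\end{definition}

For $t=2$ this says exactly that the second moment matrix about $\mu$ is at most $\sigma^2I$. For general $t$ it holds whenever $\sigma^t\norm v^t-\frac1{|C|}\sum_{j\in C}\ip{v,A_j-\mu}^t$ is a sum of squares.

\paragraph{Error of a clustering.}
A partition of $[m]$ has \emph{error at most $\beta$} if, outside some exceptional set of at most $\beta m$ indices, two indices share a part exactly when they share a true cluster. The partition may have more than $k$ parts. Keeping the $k$ largest and reassigning the other points at most doubles the error. Indeed, each discarded part with non-exceptional points is displaced by a distinct, entirely exceptional part that is at least as large.

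\begin{lemma}\label{lem:round}
Let $G$ be a graph on $[m]$. Suppose that, outside a set of $b$ bad indices, two indices are adjacent exactly when they share a true cluster. Then a partition with error at most $3b/m$ can be computed from $G$ in polynomial time.
\end{lemma}

\begin{proof}
While $G$ has an induced path on three vertices, delete those three vertices. What remains is a disjoint union of cliques. Output these cliques, with the deleted vertices as singletons. Every deleted triple contains a bad index, so at most $3b$ indices are deleted or bad. Any two other indices share a part exactly when they are adjacent.
\end{proof}

\section{Clustering under Convex Perturbations and Outliers}

\paragraph{Assumptions.}
The sets $C_1,\dots,C_k$ partition $[m]$. Each $C_a$ has at least $wm$ elements and is $(t,\sigma)$-bounded about a vector $\mu_a$. For some $\Delta>0$ we have $\dist(\mu_a-\mu_b,4K)\ge\Delta$ whenever $a\ne b$. There is a set $O$ of at most $\eps m$ indices such that $\tA_j-A_j\in K$ for all $j\notin O$.

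We write $I_a=C_a\setminus O$, and $\xi_j=A_j-\mu_a$ for $j\in C_a$. We also set
\[
\eta=(4\sigma/\Delta)^t .
\]

\begin{theorem}\label{thm:cluster}
Suppose $\eta\le w/2$. Given $\tA,K,t,\sigma$ and $w$, the algorithm in Figure~\ref{alg:cluster} runs in time $(mn)^{O(t)}$ and outputs a partition with error at most $24(4\eps+k\eta)$.
\end{theorem}

The condition $\eta\le w/2$ holds if $\Delta\ge6\sigma w^{-1/t}$. When $w=1/k$ it can be dropped, because the error bound exceeds $1$ if it fails. The algorithm does not need $k$, $\Delta$ or $\eps$.

\begin{figure}[H]
\centering
\fbox{\parbox{0.95\textwidth}{
\textbf{Input:} the corrupted matrix $\tA$, the set $K$, and parameters $t,\sigma,w$.
\begin{enumerate}
\item Maximize $\sum_{j,l}M_{jl}$ over symmetric $M\in\R^{m\times m}$ and vectors $y_{jl}\in\R^n$, subject to
\begin{align}
&0\le M_{jl}\le\tfrac1{wm},\qquad \textstyle\sum_lM_{jl}\le1, \label{eq:mass}\\
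&y_{jl}-y_{lj}\in M_{jl}\,(\tA_l-\tA_j+2K), \label{eq:link}\\
&\textstyle\sum_lM_{jl}\;p(y_{jl}/M_{jl})^t\le\sigma^t\qquad\text{for all }j\text{ and all }p\in\cN_t. \label{eq:moment}
\end{align}
\item For each pair $j<j'$, let $\mathrm{val}(j,j')$ be the maximum of $\sum_{l,l'}Q_{ll'}$ over scalars $Q_{ll'}$ and vectors $u_{ll'}\in\R^n$, subject to
\begin{align}
&0\le Q_{ll'}\le M_{jl}M_{j'l'},\qquad u_{ll'}\in Q_{ll'}\,(\tA_{l'}-\tA_l+2K), \label{eq:test1}\\
&\textstyle\sum_{l,l'}Q_{ll'}\;p(u_{ll'}/Q_{ll'})^t\le(2\sigma)^t/w\qquad\text{for all }p\in\cN_t. \label{eq:test2}
\end{align}
\item Join $j$ and $j'$ by an edge if $\mathrm{val}(j,j')\ge3/4$. Apply Lemma~\ref{lem:round} to this graph.
\end{enumerate}}}
\caption{Clustering with perturbations in $K$. A vector whose weight is zero must itself be zero, and its term is omitted from the sums.}\label{alg:cluster}
\end{figure}

Both programs are convex. The membership constraints describe cones over convex sets, and $(M,y)\mapsto M\,p(y/M)^t$ is the perspective of the convex function $p^t$. Note that $M$ is fixed in step 2. By Fact~\ref{fact:N}, a violated moment constraint can be found by semidefinite programming. This gives the running time.

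\subsection{Analysis of the Algorithm}

The separation hypothesis is used only through the following claim.

\begin{claim}\label{claim:dir}
For $a\ne b$ there is a unit vector $v$ such that, for all $j\in I_a$, $l\in I_b$ and $z\in\tA_l-\tA_j+2K$,
\[
\Delta\ \le\ \ip{v,z}+|\ip{v,\xi_j}|+|\ip{v,\xi_l}| .
\]
\end{claim}

\begin{proof}
Let $v$ be the unit vector pointing to $\mu_b-\mu_a$ from its nearest point in $4K$. By convexity, $\ip{v,\mu_b-\mu_a-x}\ge\Delta$ for all $x\in4K$. The perturbations of $A_j$ and $A_l$ lie in $K$. Hence $z=\mu_b-\mu_a-x+\xi_l-\xi_j$ for some $x\in4K$. Now take the inner product with $v$.
\end{proof}

Let $(M,y)$ be the solution found in step 1. Call $j$ \emph{good} if $j\in I_a$ for some $a$ and $\sum_{l\in I_a}M_{jl}\ge7/8$.

\begin{lemma}\label{lem:good}
At most $8(4\eps+k\eta)m$ indices are not good.
\end{lemma}

\begin{proof}
We first give a feasible solution of large value. For $j,l$ in the same set $I_a$, put $M^*_{jl}=1/|C_a|$ and $y^*_{jl}=M^*_{jl}\xi_l$. Set all other variables to zero. Constraint \eqref{eq:mass} is clear, and \eqref{eq:moment} holds because $C_a$ is $(t,\sigma)$-bounded. Constraint \eqref{eq:link} holds because $\xi_l-\xi_j=A_l-A_j\in\tA_l-\tA_j+2K$. Therefore
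\begin{equation}\label{eq:value}
\sum_{j,l}M_{jl}\ \ge\ \sum_a\frac{|I_a|^2}{|C_a|}\ \ge\ \sum_a\big(|C_a|-2|C_a\cap O|\big)\ \ge\ (1-2\eps)m .
\end{equation}

Next fix $a\ne b$, and let $W_{ab}=\sum_{j\in I_a,\,l\in I_b}M_{jl}$. Take $v$ from Claim~\ref{claim:dir}. When $M_{jl}>0$, write $d_{jl}=y_{jl}/M_{jl}$. By \eqref{eq:link} and the symmetry of $M$, the claim applies to $z=d_{jl}-d_{lj}$. Convexity of the $t$-th power then gives
\[
\Delta^t\le4^{t-1}\Big(\ip{v,d_{jl}}^t+\ip{v,d_{lj}}^t+\ip{v,\xi_j}^t+\ip{v,\xi_l}^t\Big).
\]
Multiply by $M_{jl}$ and sum over $I_a\times I_b$. By \eqref{eq:moment} with $p=|\ip{v,\cdot}|$, the first two terms contribute at most $|C_a|\sigma^t$ and $|C_b|\sigma^t$. The rows and columns of $M$ sum to at most $1$, so by $(t,\sigma)$-boundedness the last two terms obey the same bounds. Thus
\[
W_{ab}\le\frac\eta2\big(|C_a|+|C_b|\big),\qquad\text{and so}\qquad\sum_{a\ne b}W_{ab}\le(k-1)\eta m .
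\]

Let $\omega_j=\sum_{l\in I_a}M_{jl}$ for $j\in I_a$, and let $\omega_j=0$ for $j\in O$. The entries of $M$ with an index in $O$ sum to at most $2\eps m$. Together with \eqref{eq:value}, this gives
\[
\sum_j(1-\omega_j)\le(4\eps+k\eta)m .
\]
Each summand is nonnegative, and it exceeds $1/8$ when $j$ is not good.
\end{proof}

A row of $M$ may cover only a small part of a large cluster, so two good rows from one cluster can have disjoint supports. This is why step 2 is needed.

\begin{lemma}\label{lem:test}
Let $j\in I_a$ and $j'\in I_b$ be good. If $a=b$, then $\mathrm{val}(j,j')\ge49/64$. If $a\ne b$, then $\mathrm{val}(j,j')\le47/64$.
\end{lemma}

\begin{proof}
Since $M_{jl}\le1/(wm)$, every $p\in\cN_t$ satisfies
\begin{equation}\label{eq:rownoise}
\sum_{l\in I_a}M_{jl}\,p(\xi_l)^t\ \le\ \frac{|C_a|\sigma^t}{wm}\ \le\ \frac{\sigma^t}{w}.
\end{equation}
The same holds for $j'$ and $I_b$. The product weights $M_{jl}M_{j'l'}$ have total mass at most $1$, and they have mass at least $49/64$ on $I_a\times I_b$.

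Suppose $a=b$. On $I_a\times I_a$ put $Q_{ll'}=M_{jl}M_{j'l'}$ and $u_{ll'}=Q_{ll'}(\xi_{l'}-\xi_l)$. Set all other variables to zero. Then \eqref{eq:test1} holds. Since $p(\xi_{l'}-\xi_l)^t\le2^{t-1}(p(\xi_l)^t+p(\xi_{l'})^t)$, inequality \eqref{eq:rownoise} gives \eqref{eq:test2}. This solution has value at least $49/64$.

Suppose $a\ne b$, and consider any feasible $(Q,u)$. Its mass outside $I_a\times I_b$ is at most $15/64$. Let $W$ be its mass on $I_a\times I_b$. For each pair $(l,l')\in I_a\times I_b$ of positive weight, Claim~\ref{claim:dir} gives
\[
\Delta\le|\ip{v,u_{ll'}/Q_{ll'}}|+|\ip{v,\xi_l}|+|\ip{v,\xi_{l'}}| .
\]
Take $L_t$ norms with respect to the weights $Q$ on $I_a\times I_b$. The marginals of $Q$ are dominated by rows $j$ and $j'$ of $M$. So Minkowski's inequality, \eqref{eq:test2} and \eqref{eq:rownoise} yield
\[
\Delta\,W^{1/t}\ \le\ (2\sigma+\sigma+\sigma)\,w^{-1/t}.
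\]
Hence $W\le\eta/w\le1/2$, and the total mass is at most $47/64$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cluster}]
By Lemma~\ref{lem:test}, two good indices are adjacent exactly when they share a cluster. Apply Lemma~\ref{lem:round} with the bound of Lemma~\ref{lem:good}.
\end{proof}

\subsection{Subgaussian Mixtures}

Call a centered random vector $\xi$ \emph{$s$-subgaussian} if $(\E|\ip{v,\xi}|^h)^{1/h}\le s\sqrt h\,\norm v$ for all $v$ and all $h\ge1$. We use the main theorem of~\cite{DHPT}. It states that, for such a vector and every even $t$, the polynomial $(C_0s\sqrt t)^t\norm v^t-\E\ip{v,\xi}^t$ is a sum of squares, where $C_0$ is a universal constant.

\begin{corollary}\label{cor:subg}
There is a universal constant $C_1$ for which the following holds. Let $\beta\in(0,1)$, and let $t$ be the least even integer with $t\ge\log_2(24/(w\beta))$. Suppose each cluster $C_a$ consists of at least $wm\ge100kn^t$ independent samples from a distribution that is $s$-subgaussian about its mean $\mu_a$. Suppose also that $\dist(\mu_a-\mu_b,4K)\ge C_1s\sqrt t$ for all $a\neq b$. Then, with probability at least $0.99$ and against every adversary, the algorithm run with $\sigma=C_1s\sqrt t/8$ has error at most $96\eps+\beta$.
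\end{corollary}

\begin{proof}
Fix a cluster. Let $T$ and $\widehat T$ be its population and empirical $t$-th moment tensors about $\mu_a$. Viewed as a square matrix, $\pE v^{\otimes t}$ is positive semidefinite with trace $1$, so its Frobenius norm is at most $1$. Hence, for every $p\in\cN_t$,
\[
\frac1{|C_a|}\sum_{j\in C_a}p(\xi_j)^t\le(C_0s\sqrt t)^t+\norm{\widehat T-T}_F .
\]
Moreover,
\[
\E\norm{\widehat T-T}_F^2\le\frac{\E\norm\xi^{2t}}{|C_a|}\le\frac{n^t(s\sqrt{2t})^{2t}}{|C_a|}.
\]
By Markov's inequality and a union bound, with probability at least $0.99$ every cluster has $\norm{\widehat T-T}_F\le(s\sqrt{2t})^t$. Take $C_1=8(C_0+\sqrt2)$. Then every cluster is $(t,\sigma)$-bounded, and $\eta=2^{-t}\le w\beta/24$. Theorem~\ref{thm:cluster} and the bound $k\le1/w$ complete the proof.
\end{proof}

\subsection{Lower Bounds for Clustering}

\begin{proposition}\label{prop:clusterlb}
In each case below there are two instances with the same observed matrix, such that no partition has error below the stated bound on both.
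\begin{enumerate}
\item Let $K\ne\{0\}$ and $0\le c<4$. With $k=2$, $w=1/3$, $\sigma=\eps=0$ and $\dist(\mu_1-\mu_2,cK)>0$, the bound is $1/6$.
\item Let $k\ge2$, let $t$ be even and let $\sigma,\Delta>0$. With $w=1/k$, $K=\{0\}$ and $\eps=0$, the bound is $\frac1{16}\min\{1,k(\sigma/\Delta)^t\}$.
\item Let $\eps\le1/2$ be rational. With $k=2$, $w=1/2$, $K=\{0\}$ and $\sigma=0$, the bound is $\eps/2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose a partition has error at most $\beta$ on both instances. Let $B$ be the union of the two exceptional sets, so that $|B|\le2\beta m$. If two indices share a cluster in exactly one of the instances, then $B$ contains at least one of them.

(1) Let $x$ be a point of $K$ of largest Euclidean norm. The observed data has $m/3$ points at each of $-2x$, $0$ and $2x$. In the first instance, the first two groups come from clean points at $-x$, and the third comes from clean points at $3x$. The second instance is the mirror image. In both instances the means differ by $\pm4x$, which is at distance at least $(4-c)\norm x$ from $cK$. The groups at $-2x$ and $0$ share a cluster only in the first instance. So $B$ contains one of these groups entirely, and $\beta\ge1/6$.

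(2) Let $\mu_a=(\Delta/\sqrt2)e_a\in\R^k$, so that the means are at distance $\Delta$ from one another. Put $\rho_0=\min\{(\sigma/\Delta)^t,\,1/(4(k-1))\}$. Choose $\rho\in[\rho_0/2,\rho_0]$ and $N$ so that $\rho N$ is an integer. Cluster $a$ has $N$ points. For each $b\ne a$, it has $\rho N$ points at $\mu_a+\mu_b$ and $\rho N$ points at $\mu_a-\mu_b$. Its other points, of which there are at least $N/2$, lie at $\mu_a$.

The $t$-th moment form of this cluster is $2\rho(\Delta/\sqrt2)^t\sum_{b\ne a}v_b^t$, and the coefficient is at most $\sigma^t$. Since $\norm v^t-\sum_bv_b^t$ is a sum of squares, the cluster is $(t,\sigma)$-bounded.

For the second instance, exchange the labels of the two batches located at $\mu_a+\mu_b$, for every pair $a\ne b$. For each $a$, the set $B$ must then contain either all points at $\mu_a$, or all $(k-1)\rho N$ relabeled points of the original cluster $a$. Hence
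\[
\beta\ \ge\ \frac{(k-1)\rho}2\ \ge\ \frac1{16}\min\{1,k(\sigma/\Delta)^t\}.
\]

(3) Take two clusters, each consisting of $m/2$ copies of its mean. The adversary replaces $\eps m/2$ points of each cluster by the origin. In the second instance, these two batches exchange their labels and their clean values. As in (2), $|B|\ge\eps m$.
\end{proof}

\section{Training-Time Robustness in Spectral Norm}

\begin{theorem}\label{thm:pca}
Let $q\in[2,\infty]$, and let $\tA$ be a $\delta$-corrupted instance of $A\in\R^{n\times m}$. Let $\Pi^*$ be a $(\kappa,q)$-robust projection of rank at most $r$. Put $\tau=\norm{A-\Pi^*A}$ and $\gamma=\kappa\delta\sqrt m$. The algorithm in Figure~\ref{alg:pca} runs in polynomial time and outputs a projection $\hP$ of rank at most $r$, with $\norm{\hP}_{q\to2}\le\sqrt\pi\,\kappa$ and
\begin{equation}\label{eq:pca}
\norm{(I-\hP)Av}\ \le\ 6\tau\norm v+13\sqrt{\gamma\,\norm v\,\norm{Av}}\qquad\text{for all }v\in\R^m .
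\end{equation}
\end{theorem}

\begin{figure}[H]
\centering
\fbox{\parbox{0.95\textwidth}{
\textbf{Input:} the corrupted matrix $\tA$, and parameters $r,\kappa,q,\delta$.
\begin{enumerate}
\item Minimize $\norm{(I-X)\tA-F}$ over $X\in\cX$ and matrices $F$ whose columns satisfy $\norm{F_j}_q\le\delta$.
\item Let $P$ be the projection onto the span of the eigenvectors of $X$ with eigenvalue at least $1/2$.
\item Output the projection $\hP$ onto the top $\min\{r,\operatorname{rank}(P\tA)\}$ left singular vectors of $P\tA$.
\end{enumerate}}}
\caption{Finding a robust rank-$r$ projection from poisoned data.}\label{alg:pca}
\end{figure}

\subsection{Analysis of the Algorithm}

Write $E=\tA-A$, $N=A-\Pi^*A$ and $c=\sqrt{\pi/2}$. Let $(X,F)$ be the solution found in step 1. Let $G$ be either $E$ or $F$, and let $v$ be a unit vector. Then $\norm{Gv}_q\le\delta\norm v_1\le\delta\sqrt m$. So by Fact~\ref{fact:X},
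\begin{equation}\label{eq:small}
\norm{\Pi^*Gv}\le\gamma,\qquad\norm{XGv}\le\norm{X^{1/2}Gv}\le c\gamma .
\end{equation}

The main step shows that $X$ nearly fixes the signal.

\begin{lemma}\label{lem:fix}
Let $v$ be a unit vector and let $\ell=\Pi^*Av$. Then
\[
\norm{(I-X)\ell}\le2\tau+(1+c)\gamma+\sqrt{2(1+c)\gamma\norm\ell}.
\]
\end{lemma}

\begin{proof}
The pair $(\Pi^*,E)$ is feasible in step 1, and $(I-\Pi^*)\tA-E=N-\Pi^*E$. Hence the optimal residual $R=(I-X)\tA-F$ satisfies $\norm R\le\tau+\gamma$.

Let $u=(I-X)\ell$. Since $\ell=(\tA-E-N)v$, we have $u=g+h$, where
\[
g=(F-E)v,\qquad h=Rv+XEv-(I-X)Nv .
\]
By \eqref{eq:small} and $\norm{I-X}\le1$, we have $\norm h\le2\tau+(1+c)\gamma$. The vector $g$ may be very long. However, $\ell=\Pi^*\ell$, so \eqref{eq:small} gives
\[
\ip{u,g}=\ip{\ell,\Pi^*g}-\ip{X^{1/2}\ell,X^{1/2}g}\le2(1+c)\gamma\norm\ell .
\]
Thus $\norm u^2\le\norm u\norm h+2(1+c)\gamma\norm\ell$. Solving this quadratic inequality proves the lemma.
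\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pca}]
By construction, $\hP\preceq P\preceq2X$. Fact~\ref{fact:X} then shows that $P$ and $\hP$ are both $(\sqrt\pi\,\kappa,q)$-robust. In particular, $\norm{PE}\le\sqrt\pi\,\gamma$.

The matrix $P\Pi^*A$ has rank at most $r$, and $\hP\tA=\hP P\tA$ is a best rank-$r$ approximation of $P\tA$. Therefore
\[
\norm{(P-\hP)\tA}\le\norm{P\tA-P\Pi^*A}=\norm{P(N+E)}\le\tau+\sqrt\pi\,\gamma .
\]
Since $\norm{(P-\hP)E}\le\norm{PE}$, it follows that $\norm{(P-\hP)A}\le\tau+2\sqrt\pi\,\gamma$.

By homogeneity we may assume $\norm v=1$. Let $\ell=\Pi^*Av$, so that $\norm\ell\le\norm{Av}$. The definition of $P$ gives $I-P\preceq4(I-X)^2$, and hence $\norm{(I-P)\ell}\le2\norm{(I-X)\ell}$. By Lemma~\ref{lem:fix},
\begin{align*}
\norm{(I-\hP)Av}&\le\norm{(I-P)\ell}+\norm{Nv}+\norm{(P-\hP)Av}\\
&\le6\tau+(2+2c+2\sqrt\pi)\,\gamma+2\sqrt{2(1+c)}\,\sqrt{\gamma\norm{Av}}\\
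&\le6\tau+8.1\,\gamma+4.3\sqrt{\gamma\norm{Av}} .
\end{align*}
If $\gamma\le\norm{Av}$, this is at most $6\tau+13\sqrt{\gamma\norm{Av}}$. Otherwise $\norm{(I-\hP)Av}\le\norm{Av}\le\sqrt{\gamma\norm{Av}}$.
\end{proof}

\subsection{Clustering with an Aggregate Noise Bound}

\begin{corollary}\label{cor:global}
Let the columns of $A$ form $k$ clusters of size at least $wm$, with empirical means $\mu_1,\dots,\mu_k$. Let $C$ be the matrix whose $j$th column is the mean of the cluster of $A_j$. Suppose that $\norm{A-C}\le\sigma_0\sqrt m$, that the projection onto the span of the means is $(\kappa,q)$-robust, and that
\[
\norm{\mu_a-\mu_b}\ \ge\ \Delta\ \ge\ 2000(\sigma_0+\kappa\delta)/\sqrt w\qquad\text{for all }a\ne b,
\]
where $\Delta>0$. Given a $\delta$-corrupted instance of $A$ and the parameters $k,\kappa,q,\delta,\Delta$, a polynomial time algorithm finds a partition with error $O\big((k\sigma_0^2+\kappa^2\delta^2)/\Delta^2\big)$.
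\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:pca} with $r=k$, taking $\Pi^*$ to be the projection onto the span of the means. Since $\Pi^*C=C$, we have $\tau\le\sigma_0\sqrt m$.

For $a\ne b$, let $v=\one_{C_a}/|C_a|-\one_{C_b}/|C_b|$ and $D=\mu_a-\mu_b$. Then $Av=D$ and $\norm v\le\sqrt{2/(wm)}$. By \eqref{eq:pca} and the separation hypothesis,
\[
\norm{(I-\hP)D}\le6\sigma_0\sqrt{2/w}+13\big(\kappa\delta\sqrt{2/w}\,\norm D\big)^{1/2}\le\norm D/2 .
\]
So the projected means are at distance at least $\Delta/2$ from one another. Moreover,
\[
\norm{\hP(\tA-C)}_F^2\le2\norm{\hP(A-C)}_F^2+2\norm{\hP E}_F^2\le(2k\sigma_0^2+2\pi\kappa^2\delta^2)\,m .
\]

Call $j$ bad if $\hP\tA_j$ is at distance at least $\Delta/8$ from the projected mean of its cluster. At most $64(2k\sigma_0^2+2\pi\kappa^2\delta^2)m/\Delta^2$ indices are bad. Join $j$ and $l$ by an edge when $\norm{\hP(\tA_j-\tA_l)}\le\Delta/4$. Two indices that are not bad are adjacent exactly when they share a cluster. Now apply Lemma~\ref{lem:round}.
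\end{proof}

\subsection{Lower Bound for the Spectral Norm Error}

The following example adapts the lower bounds for mean estimation in~\cite{ACCV,ACV}.

\begin{proposition}\label{prop:pcalb}
Let $q>2$, $\kappa\ge2$, $\delta>0$ and $m\ge1$, and put $\gamma=\kappa\delta\sqrt m$. There are rank one matrices $A^+$ and $A^-$ with the following properties.
\begin{enumerate}
\item The projections onto their column spaces are $(\kappa,q)$-robust, so $\tau=0$.
\item They have a common $\delta$-corrupted instance.
\item Every projection $\Pi$ of rank at most one satisfies $\norm{A-\Pi A}\ge\frac12\sqrt{\gamma\norm A}$ for some $A\in\{A^+,A^-\}$.
\end{enumerate}
The ratio $\norm{A^\pm}/\gamma$ can be made arbitrarily large.
\end{proposition}

\begin{proof}
Take an integer $s$ large enough that $\theta=\kappa/(2s^{1/2-1/q})\le1$, and let $n=s+1$. Let $z$ be the unit vector with equal positive entries on coordinates $2,\dots,n$. Put
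\[
\lambda=\frac{\kappa\delta}{2\theta^2},\qquad a^\pm=\lambda(e_1\pm\theta z),\qquad A^\pm=a^\pm\one^\top .
\]

We have $\theta\norm z_{q^*}=\kappa/2$. Hence $\norm{a^\pm}_{q^*}/\norm{a^\pm}\le1+\kappa/2\le\kappa$. This ratio is the $q\to2$ norm of the projection onto $a^\pm$, which proves (1). Also $\norm{\lambda\theta z}_q=\delta$, so $\lambda e_1\one^\top$ is a $\delta$-corrupted instance of both matrices. This proves (2).

Since $e_1$ and $z$ are orthonormal and $\Pi$ has rank at most one, $\norm{(I-\Pi)e_1}^2+\norm{(I-\Pi)z}^2\ge1$. Therefore
\[
\frac12\sum_\pm\norm{(I-\Pi)A^\pm}^2=m\lambda^2\Big(\norm{(I-\Pi)e_1}^2+\theta^2\norm{(I-\Pi)z}^2\Big)\ge m\lambda^2\theta^2=\frac{\gamma\lambda\sqrt m}2 .
\]
As $\norm{A^\pm}\le\sqrt2\,\lambda\sqrt m$, the right side is at least $\gamma\norm{A^\pm}/4$. This proves (3). Finally, $\norm{A^\pm}/\gamma\ge1/(2\theta^2)$, which tends to infinity with $s$.
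\end{proof}

\end{document}
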